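\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\itin}{\operatorname{itin}}

\newcommand{\pf}{\noindent{\bf Proof:\ }}
\newcommand{\defn}{\medskip\noindent{\bf Definition:\ }}
\newcommand{\note}{\noindent{\bf Note:\ }}
\newcommand{\QED}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomials of any degree and combinatorics of the critical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We determine which patterns the critical orbits of a polynomial can
follow in a Yoccoz puzzle. The criterion is necessary and sufficient, holds
for any number of critical points, and needs no assumption of finiteness,
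recurrence or non-renormalizability. The number of parapieces that realize a
pattern is an explicit product of Hurwitz numbers. As an application, every
admissible principal nest, with finite or infinite levels, occurs in the
family $z^d+c$.}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inverse problem for the Yoccoz puzzle: which patterns
can the critical orbits of a polynomial trace through the puzzle pieces, and
how many polynomials trace each one?

For a quadratic polynomial with recurrent critical point, the pattern is
summarized by the principal nest of Lyubich \cite{L1}. P\'erez \cite{P} proved
that every admissible sequence of finite types of the nest is realized in the
quadratic family, and described the corresponding parameters by nested
parapieces. His theorem requires a single quadratic critical point, which is
recurrent and non-renormalizable, and finitely many pieces at each level.

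We remove all of these assumptions. Fix the multiplicities of the critical
points and the puzzle of depth one around a dividing fixed point $\alpha$. The
{\it type} of a polynomial records, for each $n$, which points of the critical
orbits and which corners at $\alpha$ share a piece of depth $n$. An abstract
type is {\it admissible} if it is compatible with the dynamics, does not force
a critical orbit onto $\alpha$, and satisfies one inequality: the children of a
piece $P$ that have a common image have total degree at most $\deg P$.

The main result is the following.

\medskip\noindent{\bf Theorem: }{\it In every degree, and for any number of
critical points, a type is realized by a polynomial with connected Julia set if
and only if it is admissible. The polynomials of an admissible type meet exactly
$\nu_n$ parapieces of depth $n$, where $\nu_n$ is the product
\eqref{eq:nu}. If the type is non-renormalizable, these polynomials form a
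finite set or a Cantor set, homeomorphic to an explicit product of finite sets,
and $\nu_n=e^{o(n)}$. No better growth bound holds for all such types.}
\medskip

We also give a version for the principal nest of $z^d+c$ that allows infinite
levels and contains the realization theorem of \cite{P}.

\subsection{Background and organization}
Realization theorems of this kind are known for the puzzle cut out by
equipotentials of a {\it disconnected} Julia set. Branner and Hubbard
\cite{BH} treated cubic tableaux (see \cite{DM} for a further rule that is
needed), Emerson \cite{E} treated return functions, and DeMarco and McMullen
\cite{DM} realized abstract trees in every degree. DeMarco and Pilgrim
\cite{DP} counted the conjugacy classes of basins with given combinatorial
data. Our degree inequality, and the construction of a model one piece at a
time, are adapted from \cite{DM}.

For connected Julia sets and one critical point, the tool for realization is
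the parapuzzle of Lyubich \cite{L2} and of Avila, Lyubich and Shen
\cite{ALS}. Our statement on the nest of $z^d+c$ is close to what that
tool provides. It rests on a phase-parameter correspondence in one complex
variable. With several critical points we argue on the circle of angles
instead, and rely on three published results: the enumeration of Goulden and
Jackson \cite{GJ}, Kiwi's theorem on critical portraits \cite{K1,K2}, and the
rigidity theorem of Kozlovski and van Strien \cite{KvS}. Kiwi's theorem starts
from a configuration of angles. The work here is to decide when an abstract
type, which carries no planar information below depth one, comes from such a
configuration, and to count the configurations.

Two questions are not addressed. With several critical points our parapieces
are defined combinatorially, and we do not prove that they come from connected
regions of parameter space. For a renormalizable type we prove existence and
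the count, but we do not describe the set of polynomials that share all their
parapieces.

Section \ref{sec:basics} sets up the puzzle and its model on the circle.
Section \ref{sec:types} defines types and proves the main result, Theorem
\ref{thm:main}. Section \ref{sec:examples} treats the principal nest and shows
that the growth bound is optimal. An appendix states the results of Kiwi and of
Kozlovski and van Strien.

\section{Basics on puzzles}\label{sec:basics}

\subsection{Basic notions}
Fix integers $d_1,\dots,d_N\ge2$ and put $d=1+\sum(d_i-1)$. A {\bf marked
polynomial} is a monic centered polynomial $f$ of degree $d$, together with
points $c_1,\dots,c_N$ such that
$$f'(z)=d\prod_i(z-c_i)^{d_i-1}.$$
The $c_i$ may coincide. The case $N=1$ is the family $z^d+c$, and the case
$N=d-1$ includes all monic centered polynomials of degree $d$.

Let $\T=\mathbb{R}/\mathbb{Z}$ and $\sigma(t)=dt$. A subset of $\T$ {\bf
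separates} two angles if they lie in different components of its complement.
Two disjoint sets are {\bf unlinked} if neither separates two points of the
other.

Fix a finite set $A\subset\T$, with at least two points, that $\sigma$ permutes
preserving cyclic order. Let $q$ be the common period of its points. Put
$A_m=\sigma^{-m}(A)$ and $A_\infty=\bigcup A_m$.

\subsection{Diagrams}
Consider partitions $\lambda_m$ of $A_m$ into pairwise unlinked {\bf classes},
such that
\begin{enumerate}
\item[{\bf D1}] $\lambda_0=\{A\}$, every class of $\lambda_{m-1}$ is a class of
$\lambda_m$, and $\sigma$ maps each class of $\lambda_m$ onto a class of
$\lambda_{m-1}$, bijectively and preserving cyclic order.
\end{enumerate}
A {\bf gap} of depth $m$ is a maximal subset of $\T\setminus A_m$ no two points
of which are separated by a class of $\lambda_m$. The gaps of depth $m+1$
inside it are its {\bf children}.

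A gap $G$ is a finite union of open arcs, and the end of each arc is a neighbor,
in its class, of the beginning of the next arc. Gluing these endpoints turns $G$
into a circle $G^\circ$. By {\bf D1}, $\sigma$ takes consecutive arcs to
consecutive arcs. So if $m\ge1$, then $\sigma G$ is a gap of depth $m-1$, and
$\sigma:G^\circ\to(\sigma G)^\circ$ is a covering. Its degree is the {\bf
degree} of $G$.

\defn A {\bf diagram} of depth $n\le\infty$ consists of such partitions for
$m\le n$ and, for each $i$, nested gaps $C_i^1\supset C_i^2\supset\cdots$ of
depths $1,2,\dots$ up to $n$, such that
\begin{enumerate}
\item[{\bf D2}] each gap $G$ of depth $m\ge1$ has degree
$1+\sum_{i:\,C_i^m=G}(d_i-1)$.
\end{enumerate}
The $C_i^m$ are the {\bf critical} gaps.
\medskip

We fix once and for all a diagram of depth one, the {\bf base}. All diagrams
below extend it. Infinite diagrams are close when they agree to a large depth.

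An {\bf end} of an infinite diagram is a nested sequence $E=(G_m)$ of gaps, one
of each depth. Its {\bf trace} is $\tr E=\bigcap\overline{G_m}$. The map
$\sigma$ acts on ends, and $\sigma(\tr E)=\tr\sigma E$. The sequences
$(C_i^m)_m$ are the {\bf critical ends}. For $a\in A$, let $G_m(a)$ be the gap
that contains $a+\eta$ for small $\eta>0$. These gaps form the {\bf corner end}
$E_a$, and $\sigma E_a=E_{\sigma a}$.

An angle of $\tr E$ outside $A_\infty$ belongs to every $G_m$. If $\tr E$
contains an angle of $A_\infty$, then the $G_m$ eventually abut that angle from
one fixed side, so an iterate of $E$ is a corner end.

\defn An infinite diagram is {\bf proper} if, whenever an iterate
$\sigma^kE$, $k\ge0$, of a critical end is a corner end, the cycle of that
corner end contains a critical end. It is {\bf non-renormalizable} if no
critical end is periodic.

\subsection{Yoccoz puzzles and parapieces}
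Let $f$ be a marked polynomial with connected Julia set. Suppose that the rays
with angles in $A$ land at a common repelling fixed point $\alpha$, and that no
critical orbit contains $\alpha$. Let $\Gamma$ be the union of these rays and
$\alpha$. The {\bf puzzle pieces} of depth $m$ are the components of
$\mathbb{C}\setminus f^{-m}(\Gamma)$.

Group the angles of $A_m$ according to their landing points. This gives
partitions satisfying {\bf D1}, whose gaps correspond to the puzzle pieces.
Let $C_i^m$ correspond to the piece containing $c_i$. Then {\bf D2} is the
Riemann--Hurwitz formula, and we obtain the diagram $\Lambda(f)$.

\defn We write $\W$ for the set of such $f$ whose diagram extends the base. A
{\bf parapiece} of depth $n$ is the set of $f\in\W$ with a given diagram of
depth $n$.
\medskip

Suppose a rational ray lands at a point that maps to a repelling cycle, and
that the orbit of this point contains no critical point. Then the ray and its
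landing point move continuously when the polynomial is perturbed \cite[Lemma
B.1]{GM}. This gives the following fact.

\begin{lemma}\label{lem:stable}
Let $f$ be as above and $n<\infty$. Every marked polynomial close enough to
$f$, with connected Julia set or not, has the same diagram of depth $n$ as $f$.
\end{lemma}

Truncate the pieces of depth $m$ at Green potential $d^{-m}$. For an end $E$,
let $K_E$ be the intersection of the closures of its truncated pieces. This is a
connected subset of the filled Julia set, and $f(K_E)=K_{\sigma E}$.

\begin{lemma}\label{lem:point}
Let $f\in\W$, and let $E$ be a periodic end whose cycle contains no critical
end. Then $K_E$ is a single repelling periodic point.
\end{lemma}

\pf We use thickened pieces, as in \cite{M}. Enlarge the truncated pieces of
depth $0$ by a small disk around $\alpha$ and narrow strips along the rays, and
pull back. Each thickened piece is then compactly contained in the one of
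the previous depth.

Let $p$ be the period of $E$. Take $m$ so large that no gap of depth at least
$m$ in the cycle is critical. The critical orbits avoid $\alpha$. So, if the
thickening is thin enough, $f^p$ maps the thickened piece of $E$ of depth $m+p$
univalently onto that of depth $m$. The inverse branch is a strict contraction
of the hyperbolic metric, and $K_E$ is its fixed point.
\QED

\section{System of types}\label{sec:types}

\subsection{Types}
Let $X$ be the set of {\bf marks}. It consists of symbols $c_i^k$, for $1\le
i\le N$ and $k\ge0$, and of the angles $a\in A$, which we call {\bf corners}.
Define $s:X\to X$ by $s(c_i^k)=c_i^{k+1}$ and $s(a)=\sigma a$.

\defn A {\bf type} $\tau$ consists of equivalence relations $\sim_m$ on $X$,
for $m\ge1$, and a gap $G_1(x)$ of depth one for each mark, such that
$x\sim_1y$ exactly when $G_1(x)=G_1(y)$. We write $x\sim_\infty y$ if
$x\sim_my$ for all $m$.
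\medskip

An infinite diagram has a type. Put $G_m(c_i^k)=\sigma^kC_i^{m+k}$, keep the
gaps $G_m(a)$ defined above, and let $x\sim_my$ when $G_m(x)=G_m(y)$. The type
of $f\in\W$ is that of $\Lambda(f)$. In this case $G_m(c_i^k)$ corresponds to
the puzzle piece containing $f^k(c_i)$.

The classes of $\sim_m$ are the {\bf pieces} of $\tau$ of depth $m$. The degree
of a piece is
$$\deg P=1+\sum_{c_i^0\in P}(d_i-1),$$
and $P$ is {\bf critical} if $\deg P>1$. Under condition {\bf T2} below, a piece
$P'$ of depth $m+1\ge2$ is a {\bf child} of one piece of depth $m$, and $s$
maps it into one piece of depth $m$, its {\bf image} $sP'$.

\defn A type is {\bf admissible} if the following hold.
\begin{enumerate}
\item[{\bf T1}] $G_1(c_i^0)=C_i^1$, the gaps $G_1(a)$ are those given by the
base, and $G_1(sx)\subset\sigma G_1(x)$ for all $x$.
\item[{\bf T2}] If $x\sim_{m+1}y$, then $x\sim_my$ and $sx\sim_msy$.
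\item[{\bf T3}] For all pieces $P$ and $R$ of the same depth,
$$\sum_{P'\text{ child of }P,\ sP'=R}\deg P'\ \le\ \deg P.$$
\item[{\bf T4}] If $c_i^k\sim_\infty a\in A$, then $c_j^0\sim_\infty\sigma^la$
for some $j$ and $l$.
\end{enumerate}
It is {\bf non-renormalizable} if $c_i^p\not\sim_\infty c_i^0$ for all $i$ and
all $p\ge1$.
\medskip

The type of any infinite diagram satisfies {\bf T1}--{\bf T3}. It satisfies
{\bf T4} exactly when the diagram is proper. By {\bf T3} and induction, an
admissible type has finitely many pieces of each depth.

\subsection{Lifting a subdivision}
Let $p:\widetilde S\to S$ be an orientation preserving covering of circles, of
degree $D$. Let $\mu$ be a finite family of pairwise unlinked finite subsets of
$S$, each with at least two points, and let $H_1,\dots,H_h$ be its gaps. A {\bf
lift} of $\mu$ is a partition of $p^{-1}(\bigcup\mu)$ into pairwise unlinked
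sets, each mapped onto a member of $\mu$ bijectively and preserving cyclic
order.

\begin{lemma}\label{lem:lift}
For $1\le j\le h$, let $\kappa_j$ be a partition of $D$ into $\ell_j$ parts, of
which $n_{j,k}$ are equal to $k$. Suppose $\sum_j(D-\ell_j)=D-1$. The number of
lifts in which the gaps over each $H_j$ have degrees $\kappa_j$ is
\begin{equation}\label{eq:GJ}
D^{h-1}\prod_{j=1}^h\frac{(\ell_j-1)!}{\prod_kn_{j,k}!}.
\end{equation}
\end{lemma}

\pf Let the two circles bound disks. In the disk of $S$, draw disjoint stars,
one joining the points of each member of $\mu$. Choose a point $y_j$ in the face
that corresponds to $H_j$.

Consider a branched covering of disks that extends $p$ and is branched only
over the $y_j$. It pulls the stars back to a lift. Each face upstairs contains
one preimage of one $y_j$, and the local degree there is the degree of the gap.

Conversely, draw stars for a given lift and extend $p$ to map them
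homeomorphically. Since cyclic orders are preserved, the boundary of each face
covers the boundary of a face. Coning extends the map over the faces, with
branching only over the $y_j$. Two coverings that give the same lift differ by
a homeomorphism fixing $\widetilde S$ pointwise: match the stars first, and then
lift in each face.

Lifts therefore correspond to coverings up to this equivalence. Number the
preimages of a base point of $S$ in cyclic order. Monodromy identifies the
coverings we want with the $h$-tuples of permutations of cycle types
$\kappa_1,\dots,\kappa_h$ whose product is a fixed $D$-cycle. Every such tuple
does give a disk, by the Riemann--Hurwitz formula. Goulden and Jackson
\cite{GJ} proved that the number of these tuples is \eqref{eq:GJ}.
\QED

This lemma describes how diagrams extend. Let $G$ be a gap of depth $m\ge1$.
The classes of $\lambda_m$ inside $\sigma G$ form a family $\mu$ in $(\sigma
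G)^\circ$, whose gaps are the children of $\sigma G$. To define $\lambda_{m+1}$
is to choose, independently for each $G$, a lift of this family to $G^\circ$. To
complete the diagram, one distributes the critical indices of $G$ among its
children in accordance with {\bf D2}.

\subsection{Counting diagrams}
Let $\tau$ be admissible and $1\le n\le\infty$. Let $T_n$ be the set of pieces
of depth $m\le n$ that contain a corner or a mark $c_i^k$ with $k\le n-m$. This
is the part of $\tau$ that a diagram of depth $n$ can see. It contains all
critical pieces of depth at most $n$, and it is closed under taking parents and
images.

Let $P\in T_n$ have depth less than $n$ and degree $D$. For each piece $R$ that
is the image of a child of $P$ in $T_n$, put
$$\ell_R=D-\sum(\deg P'-1),\qquad u_R=D-\sum\deg P'.$$
Both sums run over the children $P'\in T_n$ of $P$ with $sP'=R$. By {\bf T3},
$u_R\ge0$ and $\ell_R\ge1$.

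A piece contains at most one corner, because distinct corners lie in distinct
gaps of depth $0$. If $P$ contains a corner, let $\delta$ be the degree of the
child that contains it. Otherwise let $\delta=D$. Define
\begin{equation}\label{eq:w}
w_n(P)=\frac{\delta}{D^2}\prod_R\frac{D\,(\ell_R-1)!}{u_R!}.
\end{equation}
This equals $1$ if $P$ is not critical. For $n<\infty$, define
\begin{equation}\label{eq:nu}
\nu_n(\tau)=\prod_{P\text{ critical, of depth}<n}w_n(P).
\end{equation}

An {\bf embedding} of $T_n$ in a diagram of depth $n$ is an injective map $e$
from pieces to gaps of the same depth with these properties. It respects
parents and images, and it agrees with $G_1$ at depth one. At depth $m$, it
sends the piece of $c_i^0$ to $C_i^m$ and the piece of $a$ to $G_m(a)$.

These properties force the piece of $c_i^k$ to go to $\sigma^kC_i^{m+k}$ when
$m+k\le n$. So an embedding is unique if it exists, and we then say that the
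diagram {\bf fits} $\tau$. An infinite diagram has type $\tau$ if and only if
all its finite truncations fit $\tau$.

\begin{prop}\label{prop:count}
Let $\tau$ be admissible. The numbers $w_n(P)$ are positive integers. Exactly
$\nu_n(\tau)$ diagrams of depth $n$ fit $\tau$, and each of them extends to
$\nu_{n+1}(\tau)/\nu_n(\tau)$ diagrams of depth $n+1$ that fit $\tau$. The space
of infinite diagrams of type $\tau$ is homeomorphic to
$\prod_P\{1,\dots,w_\infty(P)\}$, where $P$ runs over the critical pieces.
\end{prop}

\pf Fix $n\le\infty$. We construct the diagram and the embedding of $T_n$
together, one depth at a time. Depth one is given by {\bf T1}. Suppose both are
constructed to depth $m<n$.

A gap of depth $m$ outside the range of $e$ has degree one, so its lift is
unique. Now consider a gap $e(P)$, of degree $D$. We must choose a lift in it,
and assign distinct gaps of this lift to the children of $P$ in $T_n$. A child
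$P'$ must receive a gap of degree $\deg P'$ lying over $e(sP')$. Note that
$e(sP')$ is a child of $\sigma e(P)$, by {\bf T1} if $m=1$ and by induction
otherwise. The unassigned gaps must have degree one.

Thus the partition of $D$ over $e(R)$ consists of the degrees of the children
with image $R$, followed by $u_R$ further parts equal to $1$. It has $\ell_R$
parts. Over every other child of $\sigma e(P)$, all parts equal $1$. The
hypothesis of Lemma \ref{lem:lift} holds, since $\sum(\deg P'-1)=D-1$ when $P'$
runs over all children of $P$.

For a given lift, the number of assignments over $e(R)$ is
$\big(\prod_kn_{R,k}!\big)/u_R!$, where $n_{R,k}$ counts the parts equal to $k$.
Multiplying by \eqref{eq:GJ}, we find that the number of lifts with an
assignment is
\begin{equation}\label{eq:free}
\frac1D\prod_R\frac{D\,(\ell_R-1)!}{u_R!}.
\end{equation}
Here each of the other children of $\sigma e(P)$ contributes a factor
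$D(D-1)!/D!=1$.

If $P$ contains a corner $a$, there is one more requirement. The child $P'$
containing $a$ must receive the gap that contains $a+\eta$. The angle $\sigma
a+\eta'$ lies in $e(sP')$ for small $\eta'>0$, and it has $D$ preimages in
$e(P)$, one of which is $a+\eta'/d$. The deck group of $e(P)^\circ\to(\sigma
e(P))^\circ$ permutes these preimages transitively. It also acts on the objects
counted by \eqref{eq:free}. In each such object, the gap assigned to $P'$
contains exactly $\delta$ of the preimages. By double counting, the requirement
holds for a fraction $\delta/D$ of the objects.

So there are $w_n(P)\ge1$ choices at $P$, whatever was chosen before. A diagram
determines its embedding, so different choices give different diagrams. For
finite $n$ this yields the count $\nu_n(\tau)$. For $n=\infty$ it yields a
continuous bijection from the compact product onto the space of diagrams of type
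$\tau$.

Finally, take a diagram of depth $n$ that fits $\tau$. Extend its embedding to
the pieces of $T_{n+1}$ of depth at most $n$, in order of depth. The missing
pieces are non-critical and contain no corner. Those with parent $P$ and image
$R$ must go to unassigned gaps in $e(P)$ over $e(R)$. These gaps have degree
one, and their number is $\deg P$ minus the total degree of those already
assigned. By {\bf T3} there are enough of them. Then construct depth $n+1$ as
above. At every step the number of choices is positive and does not depend on
the diagram. Hence all diagrams of depth $n$ that fit $\tau$ have the same
positive number of extensions.
\QED

\subsection{From diagrams to polynomials}
We use critical portraits, sectors and itineraries as recalled in the appendix.
Let $\Lambda$ be a proper diagram. Call a critical end $E$ {\bf cyclic} if some
$\sigma^kE$, $k\ge0$, is a periodic critical end.

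For each critical end $E$ choose an angle $\theta_E\in\tr\sigma E$. If $E$ is
cyclic, we require the orbit closure of $\theta_E$ to have positive topological
entropy. Such a choice exists. Indeed, let $F$ be a critical end of period $p$.
Every point of $\tr F$ has two $\sigma^p$-preimages in $\tr F$, and these are at
least $d^{-p}$ apart. So $\sigma^p$ has positive entropy on $\tr F$. Take a
generic point of an ergodic measure of positive entropy, and pull it back to
$\tr\sigma E$.

In all cases $\theta_E\notin A_\infty$. For cyclic $E$ the angle is irrational.
For any other $E$, properness shows that no iterate of $E$ is a corner end.

Let $D_E$ be the degree of the deep gaps of $E$. The angle $\theta_E$ has
exactly $D_E$ preimages that lie in all gaps of $E$; call this set $\Theta_E$.
Distinct critical ends are eventually in distinct gaps, and
$\sum(D_E-1)=d-1$. Therefore $\Theta=\{\Theta_E\}$ is a critical portrait. We
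say that it is {\bf adapted} to $\Lambda$.

Each $\Theta_E$ is unlinked with every class, so every class lies in a single
sector of $\Theta$. Let $S_A$ be the sector that contains $A$.

\begin{lemma}\label{lem:itin}
Let $\Theta$ be adapted to a proper diagram.
\begin{enumerate}
\item Two angles of $A_m$ lie in the same class if and only if they have the
same itinerary.
\item No one-sided itinerary of an angle $\theta_E$ ends with
$S_AS_AS_A\cdots$.
\item $\Theta$ has aperiodic kneading.
\end{enumerate}
\end{lemma}

\pf The images of a class are classes, so its angles share an itinerary. Two
classes of $\lambda_m$ with the same itinerary are both mapped onto $A$ by
$\sigma^m$. Since $\sigma^m$ is injective on the angles with given first $m$
symbols, the classes coincide. This proves (1). For the rest we make two
observations.

(a) {\it Suppose a class of $\lambda_m$ separates two angles whose first $n>m$
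symbols agree. Then $A$ separates their $m$-th images, and their symbols in
positions $m,\dots,n-1$ are all $S_A$.} A class can separate two points of a
sector only if it lies in that sector. As $\sigma$ preserves cyclic order on the
sector, the image class separates the image points. Now iterate, noting that
the class becomes $A$ after $m$ steps.

(b) {\it If a one-sided itinerary of $t$ is eventually periodic, the orbit
closure of $t$ has zero entropy.} The angles with given first $k$ symbols form
$O(k)$ arcs of total length at most $d^{-k}$, because each pullback to a sector
adds a bounded number of arcs. The orbit of $t$ lies in the closures of a
number of such sets that is bounded independently of $k$. So it is covered by
$O(k)$ arcs of length $d^{-k}$, and the entropy is zero.

To prove (2), suppose that $t=\sigma^k\theta_E$ has
$\itin^\epsilon(t)=S_AS_A\cdots$ for a sign $\epsilon$. By (b), $E$ is not
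cyclic. Let $a\in A$ be the initial point of the arc of $\T\setminus A$ that
contains $t$. Fix $m$. For small $\eta>0$, the angles $a+\eta$ and
$t+\epsilon\eta$ have their first $m+1$ symbols equal to $S_A$, and $A$ does not
separate them. On the angles with these symbols, $\sigma^m$ preserves cyclic
order, and it permutes $A$. So $A$ does not separate the $m$-th images either.
By (a), the two angles lie in one gap of depth $m$. Since $m$ is arbitrary,
$\sigma^{k+1}E=E_a$. Properness now makes $E$ cyclic, a contradiction.

To prove (3), suppose that $t\in\Theta_E$ has $\itin^\epsilon(t)$ of period
$p$. By (b), $E$ is not cyclic, so $\sigma^pE\ne E$. Hence some class separates
$t$ from $\sigma^pt$. For small $\eta$ it also separates $t+\epsilon\eta$ from
$\sigma^pt+\epsilon\eta$, and these angles share arbitrarily many initial symbols
as $\eta\to0$. By (a), $\itin^\epsilon(t)$ ends with $S_AS_A\cdots$. This
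contradicts (2).
\QED

Let $g=g(\Theta,r)$ be the polynomial given by Theorem \ref{thm:A1}. We mark it
by taking as $c_i$ the critical point of $\Theta_E$, where $E=(C_i^m)_m$.

{\it The diagram of $g$ is $\Lambda$.} To see this, note first that rays with
angles in $A_\infty$ meet no precritical point, so they are smooth and land.
The set where the Green function is less than $r$ consists of $d$ disks, one for
each sector. Each is compactly contained in the disk where the Green function is
less than $dr$, and $g$ maps it conformally onto that disk. So points of the
Julia set are determined by their itineraries through the $d$ disks, and a ray
lands at the point with the itinerary of its angle. By Lemma
\ref{lem:itin}(1), the landing pattern on $A_m$ is $\lambda_m$. The rays of
$\Theta_E$ join the corresponding critical point to infinity without crossing
these rays. So each $c_i$ lies in the piece of $C_i^m$.

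\begin{lemma}\label{lem:limit}
Let $\Lambda^j\to\Lambda$ be proper diagrams, all with the same coincidences
among their critical ends. Let $\Theta^j$ and $\Theta$ be adapted portraits
whose sets converge one by one, and let $r_j\to0$. Then every limit point $f$
of $g(\Theta^j,r_j)$ lies in $\W$ and has diagram $\Lambda$.
\end{lemma}

\pf By Lemma \ref{lem:itin}(3) and Theorem \ref{thm:A2}, $f$ has connected
Julia set and all its cycles are repelling. The rays with angles in $A$ are
therefore stable under perturbation. They land together for the approximating
maps, so they land together for $f$, at a repelling fixed point $\alpha$.

Suppose the orbit of a critical point $c$ contains $\alpha$. Then two rays land
at $c$ whose angles $t\ne t'$ lie in $A_\infty$ and satisfy $\sigma t=\sigma
t'$. By Theorem \ref{thm:A2}, $t$ and $t'$ are joined by a chain in which
consecutive angles share a one-sided itinerary.

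The itinerary of $t$ ends with $S_AS_A\cdots$. By Lemma \ref{lem:itin}(2), an
angle with such a one-sided itinerary never maps into a set $\Theta_E$, so its
two one-sided itineraries agree. By induction along the chain, $t$ and $t'$
have the same itinerary. They then lie in one sector, where $\sigma$ is
injective. This is a contradiction.

So the critical orbits of $f$ avoid $\alpha$. By Lemma \ref{lem:stable}, the
diagram of $f$ agrees to any given depth with $\Lambda^j$, for large $j$ in the
subsequence. Hence it is $\Lambda$.
\QED

\begin{prop}\label{prop:real}
\begin{enumerate}
\item An infinite diagram is $\Lambda(f)$ for some $f\in\W$ if and only if it
is proper.
\item A proper non-renormalizable diagram $\Lambda$ is realized by exactly one
$f_\Lambda\in\W$.
\item On any set of proper non-renormalizable diagrams with the same
coincidences among their critical ends, $\Lambda\mapsto f_\Lambda$ is a
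homeomorphism onto its image.
\end{enumerate}
\end{prop}

\pf (1) A proper diagram is realized by Lemma \ref{lem:limit}, applied to
constant sequences $\Lambda^j$ and $\Theta^j$. Conversely, let $f\in\W$, and
suppose the cycle of $E_a$ has no critical end. By Lemma \ref{lem:point},
$K_{E_a}=\{\alpha\}$. The critical orbits avoid $\alpha$, so no critical end
maps to $E_a$.

(2) Let $f$ realize $\Lambda$. By Lemma \ref{lem:point}, $K_E$ is a repelling
periodic point for every periodic end $E$. Every periodic point lies in such a
set, so all cycles of $f$ are repelling. For a preperiodic end, $K_E$ is
connected and finite, so it is again a point.

A rational angle lies in the trace of a preperiodic end $E$, and its ray lands
at $K_E$. Two distinct preperiodic ends give the same point exactly when all
their deep gaps abut one common class. Thus $\Lambda$ determines which rational
rays land together.

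Next we check that $f$ is finitely renormalizable in the sense of Theorem
\ref{thm:A3}. Let $Y$ be a periodic component, through a critical point, of the
non-escaping set of a first return map to a piece $V$. If $Y$ contained no
preimage of $\alpha$, it would lie in the pieces of a single end, and this
critical end would be periodic. So $Y$ contains a preimage of $\alpha$, and
hence $\alpha$ itself. All rays at $\alpha$ have period $q$, so the points of
$Y$ near $\alpha$ return to $V$ within $q$ steps. The return time is therefore at
most $q$.

By Theorem \ref{thm:A3}, the polynomial $f$ is unique. In particular it is the
one constructed in (1), which has a single critical point in each critical end.
So the marking is unique too.

(3) The inverse map is continuous by Lemma \ref{lem:stable}. Let
$\Lambda^j\to\Lambda$ within the given set, and choose adapted portraits
$\Theta^j$. By Lemma \ref{lem:limit} and uniqueness, $g(\Theta^j,r)\to
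f_{\Lambda^j}$ as $r\to0$. Choose $r_j<1/j$ so that these two marked polynomials
are within $1/j$ of each other.

Any subsequence has a further subsequence along which each set of $\Theta^j$
converges. The limit of the set belonging to $E$ has $D_E$ points, has a single
image, and lies in $\tr E$. Since $\Lambda$ has no cyclic end, the limit sets
form a portrait adapted to $\Lambda$. By Lemma \ref{lem:limit},
$f_{\Lambda^j}\to f_\Lambda$ along this subsequence, and so along the whole
sequence.
\QED

\subsection{Classification}
Let $\R(\tau)$ be the set of polynomials in $\W$ of type $\tau$.

\begin{thm}\label{thm:main}
The set $\R(\tau)$ is non-empty if and only if $\tau$ is admissible. For
admissible $\tau$ the following hold.
\begin{enumerate}
\item $\R(\tau)$ meets exactly $\nu_n(\tau)$ parapieces of depth $n$. Each of
them contains $\nu_{n+1}(\tau)/\nu_n(\tau)$ of those of depth $n+1$, and
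$\R(\tau)$ is the intersection over $n$ of their unions.
\item If $\tau$ is non-renormalizable, then $\R(\tau)$ is homeomorphic to
$$\prod_{P\ \mathrm{critical}}\{1,\dots,w_\infty(P)\}.$$
This is a Cantor set if infinitely many critical pieces have a non-critical
child, in particular if a critical point is recurrent. Otherwise it is finite.
\item If $\tau$ is non-renormalizable, then $\log\nu_n(\tau)=o(n)$.
\end{enumerate}
\end{thm}

\pf The diagram of a polynomial is proper, so its type is admissible.
Conversely, let $\tau$ be admissible. By Proposition \ref{prop:count}, every
finite diagram that fits $\tau$ extends to an infinite diagram of type $\tau$.
That diagram is proper by {\bf T4}, so it is realized by Proposition
\ref{prop:real}(1). This proves the criterion and (1). The homeomorphism in (2)
follows from Propositions \ref{prop:count} and \ref{prop:real}(3).

Let $\tau$ be non-renormalizable. For $K$ large, a critical piece $P$ of depth
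at least $K$ contains no corner and has just one critical child, whose degree is
$D=\deg P$. By {\bf T3}, no other child has the same image as this one. Formula
\eqref{eq:w} becomes
\begin{equation}\label{eq:deep}
w_n(P)=\prod_RD(D-1)\cdots(D-b_R+1),
\end{equation}
where $b_R$ is the number of non-critical children of $P$ in $T_n$ with image
$R$. So $w_\infty(P)\ge2$ exactly when $P$ has a non-critical child. This gives
the alternative in (2). If $c_i$ is recurrent, its orbit enters every piece of
$c_i^0$, while $c_i^k\not\sim_\infty c_i^0$ for $k\ge1$. So infinitely many of
these pieces have a non-critical child.

For (3), fix $\rho$. Increase $K$ so that $c_i^p\not\sim_{K-p}c_i^0$ for all $i$
and all $1\le p<\rho$. If $x$ and $s^px$ were both $\sim_K$-equivalent to
$c_i^0$, then {\bf T2} would give $c_i^p\sim_{K-p}c_i^0$. So visits of an orbit
to a given critical piece of depth $K$ are at least $\rho$ apart. At most
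$N^2(n/\rho+1)$ marks $c_j^k$ with $k\le n$ therefore lie in critical pieces of
depth $K$.

Every non-critical child counted in \eqref{eq:deep} contains one of these marks.
A mark lies in at most $N$ such children, since it leaves each critical end at
most once. Each child contributes a factor of at most $d$, and the pieces of
depth less than $K$ contribute a bounded factor. Thus
$$\log\nu_n(\tau)\le O_K(1)+N^3(n/\rho+1)\log d.$$
Since $\rho$ is arbitrary, (3) follows.
\QED

\section{Examples}\label{sec:examples}

\subsection{Separation of critical points}
Suppose a piece $P$ of degree $D$ contains $D-1$ simple critical marks and no
corner, and that these marks lie in distinct children, which are the only
children of $P$. If the children have distinct images, then \eqref{eq:w} gives
$w_\infty(P)=D^{D-2}$. For $D=3$ the images must be distinct, by {\bf T3}, and
there are three configurations. For $D=4$, two of the three children may share
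an image, and the count then drops from $16$ to $4$. These factors have no
counterpart for a single critical point.

\subsection{The principal nest}
Let $N=1$, so that $f(z)=z^d+c$. Fix a finite diagram, and let $V^0$ be its
deepest critical gap. The initial nest piece of \cite{L1,P} is one possible
choice.

A {\bf landing gap} of a critical gap $V$ is a gap $L$ such that $\sigma^kL=V$
for some $k\ge0$, while $\sigma^jL$ is disjoint from $V$ for $j<k$. Distinct
landing gaps are disjoint. If the critical end is recurrent, then $\sigma$ of
it passes through a landing gap $L_n\subset\sigma V^n$ of $V^n$, and we define
$V^{n+1}=\sigma^{-1}L_n$ inductively. This is the {\bf principal nest}.

The {\bf return gaps} of level $n+1$ are the gaps in $V^n$ that $\sigma$ maps
onto landing gaps of $V^n$. There is one over $L_n$, namely $V^{n+1}$. There are
$d$ over every other landing gap in $\sigma V^n$, and these are called {\bf
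lateral}.

For $n\ge1$, an iterate of $\sigma$ maps $\sigma V^n=L_{n-1}$ bijectively onto
$V^{n-1}$, staying outside $V^{n-1}$ until then. So the landing gaps of $V^n$ in
$\sigma V^n$ correspond to the finite words in the lateral gaps of level $n$,
the empty word included. The word lists the lateral gaps visited before landing
in $V^n$. In this way each return gap of level $n+1$ has a word, its {\bf
itinerary}. At level one, we take the itinerary of a return gap to be its image
under $\sigma$.

\defn A {\bf nest scheme} consists of finite or countable sets $\V^n$, $n\ge1$,
each with a distinguished element $0_n$, and of a map $\chi$. This map sends
$\V^1$ to landing gaps of $V^0$ in $\sigma V^0$, and sends $\V^{n+1}$ to finite
words in $\V^n\setminus\{0_n\}$. Let $\zeta$ be the substitution
$\zeta(U)=0_n\chi(U)$ for $U\in\V^{n+1}$. The scheme is {\bf admissible} if:
\begin{enumerate}
\item[{\bf N1}] on $\V^n$, the value $\chi(0_n)$ is taken once, and every other
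value at most $d$ times;
\item[{\bf N2}] each element of $\V^n$ occurs in $\zeta^j(0_{n+j})$ for some
$j\ge0$.
\end{enumerate}
The scheme of a polynomial consists of the return gaps visited by its critical
orbit, together with their itineraries. Schemes are compared up to renaming
their elements.

\begin{thm}\label{thm:nest}
A nest scheme, with finite or infinite levels, is the scheme of a polynomial
$z^d+c$ in the parapiece of $V^0$ if and only if it is admissible. If
$\chi(0_n)$ is a non-empty word for infinitely many $n$, the parameters with this
scheme form a Cantor set homeomorphic to
$$\prod_{n\ge1}\ \prod_{v\in\chi(\V^n\setminus\{0_n\})}
\big\{\text{injections }\V^n\cap\chi^{-1}(v)\to\{1,\dots,d\}\big\}.$$
\end{thm}

\pf Condition {\bf N1} is necessary by the description of return gaps. The word
$\zeta^j(0_{n+j})$ lists the gaps of level $n$ visited by the critical orbit
before its first return to $V^{n+j-1}$. Either these words grow without bound,
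or they stabilize and the sequence of visits repeats the stable word. In both
cases {\bf N2} holds.

For the converse, we first show that any landing gap can be selected at each
step. For $N=1$, Lemma \ref{lem:lift} says that the extensions of a diagram from
depth $m$ to depth $m+1$ correspond to the children of $\sigma C_1^m$.

Let $V=C_1^m$, and let $L\subset\sigma V$ be a landing gap of depth $m+k$. It is
the set of angles that follow a given sequence $G_0,\dots,G_k=V$ of gaps of
depth $m$, of which only the last is critical. The angles that follow
$G_0,\dots,G_j$ form a gap of depth $m+j$ in every extension of the diagram.
Choosing these gaps in turn as children, we get exactly one extension to depth
$m+k+1$ whose critical gap is $\sigma^{-1}L$. This extension also determines the
lateral return gaps, which are univalent pullbacks.

Now let the scheme be admissible. We construct a diagram and injections $\iota$
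from each $\V^n$ to the return gaps of level $n$. Suppose the levels below $n$ are
done. Through $\iota$, the values of $\chi$ on $\V^n$ name distinct landing gaps
of $V^{n-1}$. Select the one named by $\chi(0_n)$; this defines
$V^n=\iota(0_n)$. For every other value $v$, number the $d$ return gaps over its
landing gap by their position in $[0,1)$, and inject $\V^n\cap\chi^{-1}(v)$ into
them. This is possible by {\bf N1}.

In the resulting diagram, the critical orbit visits the gaps
$\iota\zeta^j(0_{n+j})$ in order. By {\bf N2}, its scheme is the given one, and
$\iota$ can be read from the diagram. Every diagram with this scheme arises in
this way. Any finite part of the diagram depends on finitely many of the choices.
So we have a homeomorphism from the compact product onto the set of these
diagrams.

The critical end is recurrent. If it maps to a corner end, it belongs to the
cycle of that end. The diagrams are therefore proper, and Proposition
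\ref{prop:real}(1) realizes them.

If infinitely many $\chi(0_n)$ are non-empty, the return times are unbounded.
The diagrams are then non-renormalizable, and Proposition \ref{prop:real}(3)
applies. Infinitely many levels have a lateral element, so infinitely many
factors of the product have more than one point.
\QED

\note For $d=2$ and finite levels, this contains the realization theorem of
\cite{P}. The frame labels used there prescribe a cell for each lateral piece,
and so restrict the choice of $\iota$. Theorem \ref{thm:nest} realizes every
choice.

\subsection{Long cascades}
We show that the rate in Theorem \ref{thm:main}(3) is optimal, using schemes
modeled on the rotation-like maps of \cite{P}.

\begin{prop}
For every sequence $\varepsilon_m\to0$ there is a non-renormalizable quadratic
type $\tau$ with $\log\nu_m(\tau)\ge\varepsilon_mm$ for infinitely many $m$.
\end{prop}

\pf Take $d=2$, and choose $V^0$ with at least two landing gaps in $\sigma V^0$.
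The initial piece of any recurrent non-renormalizable map will do. Let
$\V^n=\{0_n,1_n\}$, and give the elements of $\V^1$ distinct itineraries. Declare
each level $n$ to be central or lateral, and set
$$
\big(\chi(0_{n+1}),\chi(1_{n+1})\big)=
\begin{cases}
(\emptyset,1_n)&\text{if $n$ is central},\\
(1_n,\emptyset)&\text{if $n$ is lateral}.
\end{cases}
$$
If infinitely many levels are lateral, this scheme is admissible and
non-renormalizable. Let $f$ realize it, and let $\tau$ be the type of $f$.

Suppose the levels $n,\dots,n+L-1$ are central and level $n+L$ is lateral. Let
$h$ be the depth of $V^n$, and let $p$ be the first return time of $0$ to
$V^{n-1}$. Both depend only on the levels below $n$. For $1\le j\le L$, the point
$f^{jp}(0)$ lies in the piece of $V^{n+L-j}$ but not in that of $V^{n+L-j+1}$.
The depth of $V^{n+L}$ is $h+Lp$. So $L$ distinct critical pieces have a
non-critical child in $T_m$, where $m=h+2Lp$.

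By \eqref{eq:deep}, $\nu_m(\tau)\ge2^L$ for all but finitely many such cascades.
As $L\to\infty$, the ratio $(L\log2)/m$ tends to $(\log2)/2p>0$. We can therefore
choose the lengths of the cascades, one after another, so that
$L\log2\ge\varepsilon_mm$ each time.
\QED

\section*{Appendix}
\setcounter{subsection}{0}\setcounter{thm}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thethm}{\thesubsection.\arabic{thm}}

\subsection{Critical portraits and rigidity}
A {\bf critical portrait} $\Theta$ is a collection of pairwise unlinked finite
sets $\Theta_j\subset\T$, each with at least two points and a single image under
$\sigma$, such that $\sum(|\Theta_j|-1)=d-1$. It cuts the circle into $d$ {\bf
sectors}, the maximal subsets of $\T\setminus\bigcup\Theta_j$ that no $\Theta_j$
separates. On each sector, $\sigma$ is injective and preserves cyclic order.

The {\bf itinerary} of an angle is the sequence of sectors that its orbit
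visits. The one-sided itineraries $\itin^\pm(t)$ are the limits of the
itineraries of $t\pm\eta$ as $\eta\downarrow0$. The portrait has {\bf aperiodic
kneading} if no angle in $\bigcup\Theta_j$ has a periodic one-sided itinerary.
Portraits carry Kiwi's compact-unlinked topology. In it, $\Theta^j\to\Theta$
whenever the sets of $\Theta^j$ converge one by one to those of $\Theta$.

\begin{thm}\label{thm:A1}{\rm(\cite{G}, \cite[Chapter 2]{K1})}
For each critical portrait $\Theta$ and each $r>0$ there is a monic centered
polynomial $g(\Theta,r)$ with one critical point for each $\Theta_j$. This point
has local degree $|\Theta_j|$ and Green potential $r$, and the rays with angles
in $\Theta_j$ terminate at it. These polynomials form a bounded family for
$r\le1$.
\end{thm}

\begin{thm}\label{thm:A2}{\rm(\cite[Theorem 4]{K1}, \cite{K2})}
Suppose $\Theta^j\to\Theta$, $r_j\to0$ and $g(\Theta^j,r_j)\to f$. If $\Theta$
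has aperiodic kneading, then $f$ has connected Julia set and all its cycles are
repelling. Two rational rays of $f$ land together if and only if their angles
are joined by a finite chain in which consecutive angles have a one-sided
itinerary in common.
\end{thm}

In \cite{KvS}, a polynomial is called {\bf finitely renormalizable} if there is
a bound on the return time of a critical point $c$ to a puzzle piece $V\ni c$,
over all $c$ and $V$ for which the component through $c$ of the non-escaping set
of the first return map to $V$ is periodic.

\begin{thm}\label{thm:A3}{\rm(\cite[Theorems 1.1 and 1.2]{KvS})}
Let $f$ and $\tilde f$ be finitely renormalizable monic centered polynomials with
connected Julia sets and all cycles repelling. Suppose the same rational rays
land together for both. Then the B\"ottcher conjugacy extends to a
quasiconformal conjugacy, and the Julia sets carry no invariant line field.
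Consequently $f=\tilde f$.
\end{thm}

\end{document}
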